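\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\Da}{D^{\alpha}_t}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Cov}{Cov}

\title[Non-local porous media equations for all fractional orders]{Weak Solutions to Non-Local Porous Media Equations for All Fractional Orders in Time and Space}
\author{Claude}
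\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct global nonnegative weak solutions to
\[
\Da u=\Div(u\na p),\qquad \Da p=-(-\Delta)^s p+u^2,
\]
where $\Da$ is the Caputo derivative, for all $0<s\le1$, all $0<\alpha\le 1$ and all nonnegative data of finite mass and energy, on the torus or on the whole space, in any dimension. For $\alpha<1$ the second equation was previously obtained only as an inequality. For $\alpha=1$ the known results required a lower bound on $s$. The source $u^2$ can be replaced by $u^\beta$, with any $\beta>1$ if $\alpha<1$ and with $\beta>\max\{1,2d/(d+4s)\}$ if $\alpha=1$. The main step is the strong compactness of the density. It comes from the dissipation due to memory if $\alpha<1$, and from a one-sided Div-Curl lemma without duality between the exponents if $\alpha=1$.
\end{abstract}

\maketitle

\section{Introduction}

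Let $\Omega$ be the torus $\T^d$ or the whole space $\R^d$, $d\ge1$. This paper concerns the Cauchy problem for
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
\Da u=\Div(u\na p),\\[2pt]
\Da p=-(-\Delta)^s p+u^\beta,
\end{array}
\right.
\qquad 0<s\le 1,\quad 0<\alpha\le1,\quad \beta>1,
\end{equation}
in $(0,\infty)\times\Omega$. The unknowns are a density $u\ge0$ and a pressure $p\ge 0$. The operator $(-\Delta)^s$ is the Fourier multiplier with symbol $|k|^{2s}$, $D^1_t=\pa_t$, and for $\alpha<1$
\[
\Da v(t)=\frac1{\Gamma_{1-\alpha}}\int_0^t\frac{v'(\tau)}{(t-\tau)^\alpha}\,d\tau
\]
is the Caputo derivative. The natural energy is
\[
H[u,p]:=\int_\Omega\Big(\frac{u^\beta}{\beta-1}+\frac12|\na p|^2\Big)dx .
\]

For $\alpha=1$ the system was introduced by Caffarelli, Gualdani and Zamponi \cite{CGZ} as a counterpart, with time-dependent pressure law, of the non-local porous medium equations in \cite{BIK,CV}. They used the Div-Curl lemma to construct weak solutions in $\R^2$ for $1/\beta<s<1$, and left open whether the restrictions on $s$ and on the dimension can be removed. For $\beta=2$, Daus, Gualdani and Zamponi \cite{DGZ} obtained weak solutions in $\T^3$ for $s>1/2$. They also record existence in $\R^3$ for $s\ge3/4$, and list smaller $s$ as an open problem. The endpoint $\alpha=s=1$ describes potential flows of a compressible fluid at small Reynolds number, see \cite{VK}.

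Porous medium equations with memory were studied in \cite{ACV2}. System \eqref{sys} with $\alpha<1$ is due to Daus, Gualdani, Xu, Zamponi and Zhang \cite{DGXZZ}. For $\beta=2$, $\Omega=\T^3$ and all $s,\alpha\in(0,1]$ they construct a pair $(u,p)$ that solves the first equation and satisfies
\begin{equation}\label{ineq}
\Da p+(-\Delta)^sp\ \ge\ u^2 .
\end{equation}
Equality is lost because their approximate densities are only known to converge weakly. The difference matters: if $u_{in}$ is bounded and $p_{in}$ is constant, then $u=u_{in}$, $p=p_{in}+ct^\alpha$ satisfies the first equation and \eqref{ineq} for every large $c$.

We show that both equations can be solved, for all $s$, $\alpha$ and $d$. For a test function $\phi$ put
\[
\phi^\sharp(t):=-\frac1{\Gamma_{1-\alpha}}\int_t^\infty\frac{\pa_t\phi(\tau)}{(\tau-t)^{\alpha}}\,d\tau\quad\text{if }\alpha<1,\qquad \phi^\sharp:=-\pa_t\phi\quad\text{if }\alpha=1,
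\]
and let $Q_T=(0,T)\times\Omega$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d\ge1$, $0<s\le1$, $0<\alpha\le1$ and $\beta>1$. If $\alpha=1$, assume also that
\begin{equation}\label{beta}
\beta>\frac{2d}{d+4s}.
\end{equation}
Define $\gamma>\beta$ by
\[
\gamma=\frac{3\beta}2\quad\text{if }\alpha<1,\qquad \gamma=\min\Big\{\beta\Big(1+\frac{2s}d\Big),\,\beta+1\Big\}\quad\text{if }\alpha=1 .
\]
Let $u_{in}\in L^1\cap L^\beta(\Omega)$ and $p_{in}\in H^1(\Omega)$ be nonnegative. Then there are functions $u,p\ge0$ with
\begin{gather*}
u\in L^\infty(0,T;L^1\cap L^\beta(\Omega))\cap L^\gamma(Q_T),\qquad u\na p\in L^1(Q_T),\\
p\in L^\infty(0,T;H^1(\Omega))\cap L^2(0,T;H^{1+s}(\Omega))
\end{gather*}
for every $T>0$, such that for all $\phi\in C_c^\infty([0,\infty)\times\Omega)$
\begin{align}
\int_0^\infty\!\!\int_\Omega (u-u_{in})\phi^\sharp\,dxdt+\int_0^\infty\!\!\int_\Omega u\na p\cdot\na\phi\,dxdt&=0,\label{weak.u}\\
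\int_0^\infty\!\!\int_\Omega (p-p_{in})\phi^\sharp\,dxdt+\int_0^\infty\!\!\int_\Omega \big((-\Delta)^sp-u^\beta\big)\phi\,dxdt&=0.\label{weak.p}
\end{align}
For a.e.\ $t>0$ we have $\int_\Omega u(t)\,dx=\int_\Omega u_{in}\,dx$ and
\begin{equation}\label{energy}
H[u(t),p(t)]+\frac1{\Gamma_\alpha}\int_0^t\!\int_\Omega\frac{|(-\Delta)^{s/2}\na p(\tau)|^2}{(t-\tau)^{1-\alpha}}\,dxd\tau\le H[u_{in},p_{in}].
\end{equation}
If $\beta\ge2$ or $\alpha=1$, then $(u,p)$ is weakly continuous in time with values in $L^\beta\times H^1$, and tends to $(u_{in},p_{in})$ strongly in this space as $t\to0^+$.
\end{theorem}

Condition \eqref{beta} always holds when $\beta\ge2$. Thus the system of \cite{DGXZZ} is solved with no restriction on $s$, $\alpha$ or $d$. For $\beta=2$ and $\alpha<1$ we get $u\in L^3(Q_T)$ for every $s$ and $d$; this bound was derived formally in the appendix of \cite{DGXZZ} for $d=3$, $s>1/2$. For $\alpha=1$ the theorem covers the ranges of \cite{CGZ,DGZ} and settles the existence problem stated in \cite{DGZ}. We leave open the case $\alpha=1$, $1<\beta\le 2d/(d+4s)$, in which our estimates do not make the flux $u\na p$ equi-integrable. We do not address uniqueness.

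The proof has to exclude both concentrations and oscillations in a sequence of approximate densities. For $\alpha<1$ we keep the nonnegative remainder in the chain rule for $\Da$ (see \cite{ACV1,Zacher}), which is dropped in \eqref{energy}. It bounds $u^{\beta/2}$, $p$ and $\na p$ in $H^{\alpha/2}(0,T;L^2)$. The same remainder appears in the formal computation of \cite{DGXZZ} just mentioned. We use it to test the pressure equation with $u^{\beta/2}+|\na p|$, which excludes concentrations. It also lets us pass to the limit in products of truncations of $u$ with $\Da p$, as in \cite[Lemma 5.1]{Lions2} but with time and space exchanged. For $s<1$ this excludes oscillations.

For $\alpha=1$ there is no such remainder. As in \cite{CGZ} we pair the divergence-free field $(u,-u\na p)$ with the gradient $(\pa_tp,\na p)$. For small $s$, however, we have no $L^1$ bound for the product, and the Div-Curl lemma does not apply. We replace it by an inequality, in which sign conditions take the place of the duality between the exponents.

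\begin{theorem}\label{thm:divcurl}
Let $O\subset\R\times\R^d$ be open and $1<r<\infty$. Assume that $u_n$, $J_n$, $\pa_tp_n$ are bounded in $L^r(O)$, that $p_n$, $\na p_n$, $f_n$ converge strongly in $L^r(O)$, and that
\[
\pa_tu_n+\Div J_n=0,\qquad u_n\ge0,\qquad \pa_tp_n\ge-f_n\qquad\text{in }O.
\]
If $(u_n,\pa_tp_n)$ generates the Young measure $\nu$, then for a.e.\ $(t,x)\in O$
\[
\int_{\R^2}\xi y\;d\nu_{t,x}(\xi,y)\le\int_{\R^2}\xi\;d\nu_{t,x}(\xi,y)\ \int_{\R^2}y\;d\nu_{t,x}(\xi,y).
\]
\end{theorem}

The proof tests the continuity equation with a Lipschitz truncation of $p_n$ whose time derivative has a fixed lower bound and a very large upper bound. The same test function gives the $L^\gamma$ estimate. Lipschitz truncation goes back to Acerbi and Fusco \cite{AF}. It was applied to the Div-Curl lemma in \cite{CDM}, and integration over the truncation level is an idea of Lewis \cite{Lewis}. Schiffer \cite{Schiffer} has used an asymmetric truncation to prove higher integrability for elliptic equations with sign constraints; our Lemma \ref{lem:trunc} is a space-time variant of that device.

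When $s=1$ the term $\Delta p$ is not compact, and a further argument is needed. We adapt the method of Lions \cite{Lions2} and Feireisl \cite{Feireisl} for compressible fluids. The Caputo derivative adds a non-local term to the balance of the entropy $u\log u$. This term is a convex functional of $u$, and convexity gives the right sign both in the weak limit and under mollification.

\subsection{Outline}
Section \ref{sec:pre} collects facts on the Caputo derivative and proves Theorem \ref{thm:divcurl}. In Section \ref{sec:approx} we solve a regularized system, and in Section \ref{sec:high} we prove the $L^\gamma$ estimate. Sections \ref{sec:limit}--\ref{sec:end} remove the regularization and complete the proof of Theorem \ref{thm:main}.

\subsection{Notation}
\begin{itemize}
\item $\Gamma_a=\Gamma(a)$, $I^ag(t)=\Gamma_a^{-1}\int_0^t(t-\tau)^{a-1}g(\tau)\,d\tau$ for $a>0$, and $I^0g=g$.
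\item $g_\pm=\max\{\pm g,0\}$; $\na$ is the gradient in $x$ and $D=(\pa_t,\na)$.
\item $\iint$ is the integral in $(t,x)$, and $\|\cdot\|_2$ is the norm of $L^2(\Omega)$.
\item $E(\xi)=\xi^\beta/(\beta-1)$ for $\xi\ge0$.
\item A \emph{cut-off for $[0,T]$} is a nonincreasing $\theta\in C_c^\infty([0,T+1))$ with $\theta=1$ on $[0,T]$ which is the square of a smooth function. It satisfies $\theta^\sharp\ge0$ and $|\theta'|\le C\theta^{1/2}$.
\item $\omega_\eps(t)=\eps^{-1}\omega(t/\eps)$, where $0\le\omega\in C_c^\infty((0,1))$ and $\int\omega=1$.
\end{itemize}

\section{Preliminaries and Compactness Tools}\label{sec:pre}

\subsection{The Caputo derivative}

\begin{definition}
Let $X$ be a Banach space, $v_{in}\in X$ and $v,F\in L^1_{loc}([0,\infty);X)$. We write $\Da v=F$, with initial value $v_{in}$, if $v=v_{in}+I^\alpha F$. Equivalently,
\[
\int_0^\infty\theta^\sharp\,(v-v_{in})\,dt=\int_0^\infty\theta F\,dt\qquad\text{for all }\theta\in C_c^\infty([0,\infty)).
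\]
We always extend $v$ by $v_{in}$, and $F$ by $0$, to negative times.
\end{definition}

The two conditions are equivalent because each says that $I^{1-\alpha}(v-v_{in})=I^1F$. If real functions satisfy $\Da y+g=F$ with $g\ge0$, then for a.e.\ $t$
\begin{equation}\label{ftc}
y(t)+\frac{t^{\alpha-1}}{\Gamma_\alpha}\int_0^tg\,d\tau\le y(t)+I^\alpha g(t)=y_{in}+I^\alpha F(t).
\end{equation}
We also use Gronwall's lemma in the form \cite[Lemma 7.1.1]{Henry}: if $0\le y\in L^1(0,T)$ and $y\le c+cI^\alpha y$, then $y\le C(c,\alpha,T)$.

If $\Da v=F$, then $\omega_\eps*v$ is smooth in $t\in\R$, equals $v_{in}$ for $t\le0$, and $\Da(\omega_\eps*v)=\omega_\eps*F$. For $\alpha<1$ and for $v$ smooth in $t$ and constant for $t\le 0$, integration by parts gives
\begin{equation}\label{marchaud}
\Da v(t)=c_\alpha\int_0^\infty\frac{v(t)-v(t-h)}{h^{1+\alpha}}\,dh,\qquad c_\alpha=\frac\alpha{\Gamma_{1-\alpha}}.
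\end{equation}
Given a $C^1$ function $\eta$, let $\eta(a|b)=\eta(a)-\eta(b)-\eta'(b)(a-b)$, and define
\[
\B_\eta[v](t,x)=c_\alpha\int_0^\infty\frac{\eta\big(v(t-h,x)\,|\,v(t,x)\big)}{h^{1+\alpha}}\,dh,\qquad
[v]_T^2=c_\alpha\int_0^\infty\frac{\|v-v(\cdot-h)\|_{L^2(Q_T)}^2}{h^{1+\alpha}}\,dh .
\]
For $\alpha=1$ both quantities are defined to be zero. For smooth $v$ as above, \eqref{marchaud} yields the well-known identity
\begin{equation}\label{pointwise}
\eta'(v)\Da v=\Da\eta(v)+\B_\eta[v].
\end{equation}
We need it for weak solutions.

\begin{lemma}\label{lem:chain}
Let $V=H^\kappa(\Omega)$ with $0\le\kappa\le1$. Let $v_{in}\in V$, and let $v\in L^2(0,T;V)$, $\Da v\in L^2(0,T;V')$ for all $T$. If $\eta'$ is Lipschitz, then $\B_\eta[v]\in L^1(Q_T)$ and
\begin{equation}\label{chain}
\int_0^\infty\langle\Da v,\phi\,\eta'(v)\rangle\,dt=\iint\phi^\sharp\big(\eta(v)-\eta(v_{in})\big)+\iint\phi\,\B_\eta[v]
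\end{equation}
for $\phi\in C_c^\infty([0,\infty)\times\Omega)$. If $\eta(0)=\eta'(0)=0$, one may also take $\phi=\phi(t)\in C_c^\infty([0,\infty))$.
\end{lemma}

\begin{proof}
By \eqref{pointwise}, identity \eqref{chain} holds for $v_\eps=\omega_\eps*v$ and for $v_\eps-v_{\eps'}$. We have $v_\eps\to v$ in $L^2(0,T;V)$ and $\Da v_\eps\to\Da v$ in $L^2(0,T;V')$. Taking $\eta(\xi)=\xi^2$ and a cut-off for $[0,T]$ as $\phi$, we find that $[v_\eps]_T$ is bounded and $[v_\eps-v_{\eps'}]_T\to0$ as $\eps,\eps'\to0$. By Fatou's lemma $[v_\eps-v]_T\to0$. For general $\eta$ we have $|\eta(a|b)|\le C|a-b|^2$, so dominated convergence gives $\B_\eta[v_\eps]\to\B_\eta[v]$ in $L^1(Q_T)$. Finally, $\phi\eta'(v_\eps)$ is bounded in $L^2(0,T;V)$ and so converges weakly there to $\phi\eta'(v)$. Hence we can let $\eps\to0$.
\end{proof}

The next lemma is a special case of known results, see \cite{LiLiu}.

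\begin{lemma}\label{lem:AL}
Let $\kappa>0$ and $m\in\mathbb N$. If $v_n$ is bounded in $L^2(0,T;H^\kappa(\Omega))$ and $\Da v_n$ is bounded in $L^2(0,T;H^{-m}(\Omega))$, then $v_n$ is relatively compact in $L^2((0,T)\times B)$ for every ball $B$.
\end{lemma}

\begin{proof}
The kernel of $I^\alpha$ differs from its translate by $h$ by at most $Ch^\alpha$ in $L^1$. Therefore $\|v_n(\cdot+h)-v_n\|_{L^2(0,T-h;H^{-m})}\le Ch^\alpha$. Since $H^\kappa(B)$ embeds compactly in $L^2(B)$, the claim follows from Simon's theorem \cite[Theorem 5]{Simon}.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $\alpha<1$ and $\|v\|_{*}:=\|v\|_{L^2(Q_T)}+\|v_{in}\|_2+[v]_T$. Let $\theta\in C_c^\infty([0,T))$ and $\Da p\in L^2(Q_T)$. Then for every function $z$, extended by some $z_{in}\in L^2(\Omega)$ to $t<0$,
\[
\Big|\iint\theta z\,\Da p\Big|\le C(\alpha,T,\theta)\,\|z\|_*\|p\|_* .
\]
\end{lemma}

\begin{proof}
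Let $\tilde z=z\mathbf 1_{\{t>0\}}$. Then
\[
\|\tilde z-\tilde z(\cdot-h)\|^2_{L^2((-\infty,T)\times\Omega)}\le2\|z-z(\cdot-h)\|_{L^2(Q_T)}^2+2\min\{h,T\}\|z_{in}\|_2^2 ,
\]
and $\min\{h,T\}h^{-1-\alpha}$ is integrable because $0<\alpha<1$. Hence the norm of $\theta\tilde z$ in $H^{\alpha/2}(\R;L^2(\Omega))$ is at most $C\|z\|_*$. Choose $\tilde\theta\in C_c^\infty([0,T))$ equal to $1$ on an interval $[0,T']$ containing the support of $\theta$. In the same way, the norm of $P=\tilde\theta(p-p_{in})$ in this space is at most $C\|p\|_*$. The right side of \eqref{marchaud} is the Fourier multiplier $(i\tau)^\alpha$ in time, and it involves only past values. So for $t\le T'$ the function $\omega_\eps*\Da p$ equals this multiplier applied to $\omega_\eps*P$. Apply Plancherel's theorem and let $\eps\to0$.
\end{proof}

\subsection{One-sided truncation and the Div-Curl inequality}
Functions on $\T^d$ are regarded as periodic functions on $\R^d$, and $(g)_B$ is the mean of $g$ over a ball $B\subset\R^d$. For $g=g(t,x)$, here extended by zero outside its time interval, let
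\[
Mg(t,x)=\sup_{\rho>0}\,(|g(t,\cdot)|)_{B_\rho(x)},\qquad \M g(t,x)=\sup_{h>0}\frac1h\int_t^{t+h}Mg(\tau,x)\,d\tau .
\]
Both functions dominate $|g|$ a.e., and by the Hardy--Littlewood theorem both operators are bounded on $L^r$ for $r>1$.

\begin{lemma}\label{lem:trunc}
Let $I$ be an open interval, $p\in W^{1,1}_{loc}(I\times\Omega)$ and $\lambda,\mu,K>0$. Let $G\subset I\times\Omega$ be a measurable set on which
\[
|p|\le\lambda,\qquad M\na p\le\lambda,\qquad \M(\pa_tp)_-\le\mu,\qquad\M(\pa_tp)_+\le K .
\]
Then there is a Lipschitz function $q$ on $\R\times\Omega$ with $q=p$ and $Dq=Dp$ a.e.\ on $G$, and
\[
|q|\le\lambda,\qquad|\na q|\le C_d\lambda,\qquad-\mu\le\pa_tq\le K .
\]
If $p\ge0$, then $q\ge0$.
\end{lemma}

\begin{proof}
We use the representative of $p$ that is continuous from $I$ to $L^1_{loc}$. After removing a null set from $G$, for each $(t,x)\in G$ we have $p(t,\cdot)\in W^{1,1}_{loc}$ and $x$ is a Lebesgue point of $p(t,\cdot)$. Summing Poincar\'e's inequality over dyadic balls gives
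\[
(|p(t,\cdot)-p(t,x)|)_{B_\rho(x)}\le C\lambda\rho\qquad\text{for all }(t,x)\in G,\ \rho>0.
\]
Let $(t,x),(t',x')\in G$ with $t\le t'$, let $\rho>|x-x'|$, and let $B=B_\rho(x)\subset B_{2\rho}(x')$. Then $p(t,x)$ and $p(t',x')$ differ from $(p(t))_B$ and $(p(t'))_B$, respectively, by at most $C\lambda\rho$. Moreover
\[
-\mu(t'-t)\le(p(t'))_B-(p(t))_B=\int_t^{t'}(\pa_tp(\tau))_B\,d\tau\le K(t'-t).
\]
Letting $\rho\downarrow|x-x'|$ we obtain
\[
p(z')-p(z)\le\ell(z'-z)\quad\text{for all }z,z'\in G,\qquad\text{where }\ \ell(\tau,y):=K\tau_++\mu\tau_-+C_d\lambda|y| .
\]
We may assume $G\neq\emptyset$. Since $\ell$ is subadditive, $q(z'):=\inf_{z\in G}\{p(z)+\ell(z'-z)\}$ is finite, equals $p$ on $G$, and satisfies $q(z')-q(z)\le\ell(z'-z)$ everywhere. It is periodic if $\Omega=\T^d$. These properties persist if we truncate the values of $q$ to $[-\lambda,\lambda]$, or to $[0,\lambda]$ when $p\ge0$. Finally, $Dq=Dp$ a.e.\ on $\{q=p\}$.
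\end{proof}

We recall the facts on Young measures that we need \cite{Ball}. A sequence $V_n$ bounded in $L^1_{loc}$ has a subsequence that generates a family of probability measures $\nu_{t,x}$, in the following sense. For continuous $\Phi$ put $\ov\Phi=\int\Phi\,d\nu_{t,x}$. Then $\Phi(V_n)\rightharpoonup\ov\Phi$ in $L^1(F)$ whenever $\Phi(V_n)$ is equi-integrable on the bounded set $F$, and $\iint\ov\Phi\le\liminf\iint\Phi(V_n)$ if $\Phi\ge0$. A component of $V_n$ converges locally in measure if and only if the corresponding marginal of $\nu_{t,x}$ is a Dirac mass a.e. Perturbations that tend to zero in measure do not change $\nu$.

\begin{proof}[Proof of Theorem \ref{thm:divcurl}]
Fix a ball $O'\Subset O$ and $0\le\chi\in C_c^\infty(O)$ with $\chi=1$ on $O'$. Replacing $p_n$ by $\chi p_n$ and $f_n$ by $\chi|f_n|+|p_n\pa_t\chi|$, we may assume that the hypotheses on $p_n$ and $f_n$ hold in all of $\R\times\R^d$, with $f_n\ge0$. Let $p$ be the limit of $p_n$. Along a subsequence, $U_n=(u_n,J_n)\rightharpoonup U=(u,J)$ in $L^r(O)$, $\na p_n\to\na p$ a.e., and $|p_n|+|\na p_n|+f_n\le g$ for a single $g\in L^r$.

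Consider measurable sets $F\subset O'$ on which $\na p_n\to\na p$ uniformly and $|U|+Mg+\M g\le\lambda$ for some $\lambda>0$. By Egorov's theorem countably many such sets cover $O'$ up to a null set, and their measurable subsets are of the same kind. It is therefore enough to prove that
\begin{equation}\label{dc.goal}
\iint_F\ov{\xi y}\le\iint_Fu\,\pa_tp
\end{equation}
for each such $F$. Below, $C$ may depend on $F$ and $\lambda$, but not on $n$ or $K$.

For $K\ge\lambda$ let $B_n=F\cap\{\M\pa_tp_n>K\}$. By the maximal theorem and H\"older's inequality,
\begin{equation}\label{dc.bad}
|B_n|\le CK^{-r},\qquad\iint_{B_n}\big(|U_n|+|Dp_n|+K\big)\le CK^{1-r}.
\end{equation}
Since $(\pa_tp_n)_-\le g$, Lemma \ref{lem:trunc} applies to $p_n$ with $G=F\setminus B_n$ and $\mu=\lambda$. Let $q_n$ be the resulting function. Along a subsequence, which depends on $K$, we have $q_n\to q$ locally uniformly and $Dq_n\rightharpoonup Dq$ weakly$^*$ in $L^\infty$. By \eqref{dc.bad} and weak lower semicontinuity,
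\begin{equation}\label{dc.q}
\|Dq-Dp\|_{L^1(F)}\le\liminf_n\|Dq_n-Dp_n\|_{L^1(B_n)}\le CK^{1-r}.
\end{equation}
The functions $U_n\cdot Dq_n=\Div_{t,x}(q_nU_n)$ are bounded in $L^r(O')$ and converge in distributions to $\Div_{t,x}(qU)=U\cdot Dq$. Hence they converge weakly in $L^r(O')$.

We now use the signs. On $B_n$ we have $u_n\pa_tq_n\ge-\lambda u_n$ and $|\na q_n|+|\na p_n|\le C$, and these bounds do not involve $K$. So \eqref{dc.bad} gives
\[
\iint_{F\setminus B_n}u_n\pa_tp_n+\iint_FJ_n\cdot\na p_n\le\iint_FU_n\cdot Dq_n+CK^{1-r}.
\]
The second integral converges to $\iint_FJ\cdot\na p$. From \eqref{dc.q} and $|U|\le\lambda$ on $F$ we deduce
\[
\limsup_n\iint_{F\setminus B_n}u_n\pa_tp_n\le\iint_Fu\,\pa_tp+CK^{1-r}.
\]
For $j>0$ the function $\min\{u_n\pa_tp_n,j\}$ lies between $-\lambda u_n$ and $j$ on $F$, so it is equi-integrable there. Consequently
\[
\iint_F\ov{\min\{\xi y,j\}}\le\iint_Fu\,\pa_tp+CK^{1-r}+CjK^{-r}.
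\]
Let $K\to\infty$, and then $j\to\infty$ by monotone convergence. This proves \eqref{dc.goal}.
\end{proof}

\section{The Regularized Porous Medium System}\label{sec:approx}

From now on the hypotheses of Theorem \ref{thm:main} are in force. For $n\ge1$ define
\[
a_n(\xi)=\big(\min\{\xi,2n-\xi\}\big)_+,\qquad A_n(\xi)=\int_0^{\xi_+}a_n(y)E''(y)\,dy .
\]
Both functions are bounded and Lipschitz. On $[0,n]$ they equal $\xi$ and $\xi^\beta$, and
\begin{equation}\label{An}
2^{-\beta}\xi^\beta\le A_n(\xi)\le\xi^\beta\qquad\text{for }0\le\xi\le2n .
\end{equation}
Let $u_{in,n}$ and $p_{in,n}$ be the mollifications, at scale $1/n$, of $\min\{u_{in},n\}$ and $p_{in}$. They lie in $H^2$ and converge to $u_{in}$ in $L^1\cap L^\beta$ and to $p_{in}$ in $H^1$. Their mass and energy do not exceed those of $(u_{in},p_{in})$. With these initial values we solve
\begin{equation}\label{reg}
\left\{
\begin{array}{l}
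\Da u_n=\Div(a_n(u_n)\na p_n)+\frac1n\Delta u_n,\\[2pt]
\Da p_n=A_n(u_n)-f_n,\qquad f_n:=(-\Delta)^sp_n .
\end{array}
\right.
\end{equation}

\subsection{Existence of solutions for \eqref{reg}}

\begin{proposition}
System \eqref{reg} has a solution with $u_n\in L^2(0,T;H^1)$ and $p_n\in L^2(0,T;H^{1+s})$ for all $T$. It satisfies $0\le u_n\le2n$ and $p_n\ge0$.
\end{proposition}

\begin{proof}
In this proof constants may depend on $n$. Let $\Pi_N$ be the Fourier projection onto frequencies $|k|\le N$. Apply $\Pi_N$ to the data and to the right sides of \eqref{reg}. This gives an equation $Y=Y_{in}+I^\alpha\Phi(Y)$ for $Y=(u,p)$ in $(\Pi_NL^2)^2$. The map $\Phi$ has at most linear growth, and it is Lipschitz on bounded sets because $\|\na p\|_{L^\infty}\le C_N\|p\|_2$. Picard iteration and Gronwall's lemma give a global continuous solution.

Test the two equations with $u$ and $p-\Delta p$, using Lemma \ref{lem:chain} with $\eta(\xi)=\xi^2/2$. The nonlinear terms are bounded by $C\|u\|_{H^1}\|p\|_{H^1}$. Hence $y=\|u\|_2^2+\|p\|_{H^1}^2$ satisfies
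\[
y+I^\alpha\Big(\frac1n\|\na u\|_2^2+\|(-\Delta)^{s/2}p\|_{H^1}^2\Big)\le C+CI^\alpha y
\]
with $C$ independent of $N$. By Gronwall's lemma and \eqref{ftc}, $u$ is bounded in $L^2(0,T;H^1)$ and $p$ in $L^2(0,T;H^{1+s})$. The equations then bound $\Da u$ in $L^2(0,T;H^{-1})$ and $\Da p$ in $L^2(Q_T)$. By Lemma \ref{lem:AL} and a diagonal argument, along a subsequence $N\to\infty$ the densities converge a.e., and all these quantities converge weakly. The limit $(u_n,p_n)$ solves \eqref{reg}.

Let $\eta(0)=\eta'(0)=0$, with $\eta'$ Lipschitz and piecewise $C^1$. By Lemma \ref{lem:chain},
\begin{equation}\label{eta}
\Da\int_\Omega\eta(u_n)\,dx+\int_\Omega R_n^\eta\,dx=-\int_\Omega a_n(u_n)\eta''(u_n)\na u_n\cdot\na p_n\,dx,
\end{equation}
where
\[
R_n^\eta:=\B_\eta[u_n]+\frac1n\eta''(u_n)|\na u_n|^2 .
\]
Note that $R^\eta_n$ is linear in $\eta$, and nonnegative if $\eta$ is convex. For $\eta(\xi)=\operatorname{dist}(\xi,[0,2n])^2$ the right side of \eqref{eta} and the initial value vanish. So $\eta(u_n)=0$ by \eqref{ftc}. In the same way, testing the second equation with $\min\{p_n,0\}$ gives $p_n\ge0$, since $A_n\ge0$ and $\int_\Omega\min\{p_n,0\}(-\Delta)^sp_n\,dx\ge0$.
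\end{proof}

\subsection{Uniform estimates}
In the rest of the paper $C$ may depend on $T,d,s,\alpha,\beta$ and the initial data, but not on $n$.

\begin{proposition}\label{prop:est}
The pair $(u_n,p_n)$ satisfies \eqref{energy}, and $\int_\Omega u_n(t)\,dx\le\int_\Omega u_{in}\,dx$ for a.e.\ $t$. Moreover,
\begin{gather}
\|p_n\|_{L^\infty(0,T;H^1)}+\|p_n\|_{L^2(0,T;H^{1+s})}+\|f_n\|_{L^2(0,T;H^{1-s})}\le C,\label{est.p}\\
\|R_n^E\|_{L^1(Q_T)}+\|\tfrac1n\na u_n\|_{L^2(Q_T)}\le C,\label{est.R}\\
[u_n^{\beta/2}]_T+[p_n]_T+[\na p_n]_T\le C.\label{est.time}
\end{gather}
Here $E''(u_n)|\na u_n|^2$ is understood to be $0$ where $u_n=0$.
\end{proposition}

\begin{proof}
Take $\eta''=\min\{E'',j\}\mathbf 1_{(0,\infty)}$ in \eqref{eta} and let $j\to\infty$. We use monotone convergence on the left, and dominated convergence on the right, where $a_nE''$ is bounded. Thus \eqref{eta} holds for $\eta=E$, with right side $-\int_\Omega\na A_n(u_n)\cdot\na p_n\,dx$. Next apply Lemma \ref{lem:chain} to each $\pa_ip_n$, with $V=H^s$ and $\eta(\xi)=\xi^2/2$. When we add these identities the coupling terms cancel:
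\[
\Da H[u_n,p_n]+\int_\Omega\Big(R_n^E+\sum_{i=1}^d\B_{\xi^2/2}[\pa_ip_n]+|(-\Delta)^{s/2}\na p_n|^2\Big)dx=0 .
\]
By \eqref{ftc} this gives \eqref{energy} and the bounds for $R_n^E$ and $[\na p_n]_T$. The bound for $[u_n^{\beta/2}]_T$ follows from
\[
E(a|b)\ge c(\beta)\,(a^{\beta/2}-b^{\beta/2})^2,\qquad a,b\ge0 .
\]
To check this inequality, reduce to $b=1$ by homogeneity. The quotient $E(a|1)/(a^{\beta/2}-1)^2$ is continuous and positive for $a\ne1$, and it has positive limits as $a\to1$ and $a\to\infty$.

The low-frequency part $\tilde p=\Pi_1p_n$ solves $\Da\tilde p+(-\Delta)^s\tilde p=\Pi_1A_n(u_n)$, and $\|\Pi_1A_n(u_n)\|_2\le C\|u_n^\beta\|_{L^1(\Omega)}\le C$. Testing with $\tilde p$ and using Gronwall's lemma, we bound $\|\tilde p\|_{L^\infty(0,T;L^2)}$ and $[\tilde p]_T$. Since $\|v\|_2^2\le\|\Pi_1v\|_2^2+\|\na v\|_2^2$, this completes \eqref{est.p} and \eqref{est.time}.

Finally take $\eta'(\xi)=\min\{\xi_+/\eps,1\}$, $0<\eps\le1$, in \eqref{eta}. The right side is bounded in absolute value by $\int_{\{0<u_n<\eps\}}|\na u_n||\na p_n|\,dx$. For fixed $n$ this tends to $0$ in $L^1(0,T)$ as $\eps\to0$, and the mass bound follows from \eqref{ftc}. For $\eps=1$, Young's inequality and \eqref{ftc} give
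\[
\frac1{2n}\iint_{Q_T\cap\{u_n<1\}}|\na u_n|^2\le C+Cn .
\]
Where $1\le u_n\le2n$ we have $E''(u_n)\ge1/(2n)$, so $n^{-2}|\na u_n|^2\le2R_n^E$. This proves \eqref{est.R}.
\end{proof}

\section{Higher Integrability of the Density}\label{sec:high}

\begin{proposition}\label{prop:high}
There is $r>1$ such that for every $T>0$
\[
\|u_n\|_{L^\gamma(Q_T)}+\|u_n\na p_n\|_{L^r(Q_T)}+\|u_n\na p_n\|_{L^1(Q_T)}\le C .
\]
\end{proposition}

\begin{proof}
We drop the index $n$ from $u_n,p_n,f_n$, and work on $Q_{T+1}$ with a cut-off $\theta$ for $[0,T]$. The $L^1$ bound follows from the $L^r$ bound, because the set $\{u>1\}$ has bounded measure and $u|\na p|\le u+|\na p|^2$ outside it.

\medskip\noindent\emph{Case 1: $\alpha<1$.}
Let $z=u^{\beta/2}+|\na p|$. By Proposition \ref{prop:est}, the norms $\|z\|_*$ and $\|p\|_*$ of Lemma \ref{lem:dual} are bounded. Therefore
\[
\iint\theta zA_n(u)=\iint\theta z\,\Da p+\iint\theta zf\le C .
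\]
By \eqref{An}, both $u^{3\beta/2}$ and $u^\beta|\na p|$ are bounded in $L^1(Q_T)$. H\"older's inequality bounds $u|\na p|=(u^\beta|\na p|)^{1/\beta}|\na p|^{1-1/\beta}$ in $L^r(Q_T)$ with $r=2\beta/(\beta+1)>1$.

\medskip\noindent\emph{Case 2: $\alpha=1$.}
Put
\[
\sigma=\min\Big\{2+\frac{4s}d,\,2+\frac2\beta\Big\},\qquad\delta=\sigma-1-\frac2\beta .
\]
Then $2<\sigma<4$ and $\gamma=\beta\sigma/2$, and \eqref{beta} gives $0<\delta\le1$. By the Gagliardo--Nirenberg inequality, $L^\infty_tL^2_x\cap L^2_tH^s_x\subset L^{2+4s/d}_{t,x}$. So $p$ and $\na p$ are bounded in $L^\sigma(Q_{T+1})$. Since $f$ is bounded in $L^2$ and $\sigma<4$, the function
\[
g=\max\big\{1,\ p,\ M\na p,\ (\M f)^{1/2}\big\}
\]
satisfies
\begin{equation}\label{g}
\iint_{\{g>1\}}g^\sigma\le C .
\end{equation}

Let $\lambda\ge1$ and $K>0$. As $(\pa_tp)_-\le|f|$, we can apply Lemma \ref{lem:trunc} with $\mu=\lambda^2$ and $G=\{g\le\lambda,\ \M\pa_tp\le K\}$. For fixed $n$ we have $\pa_tp\in L^2$. So the complement of $G$ has finite measure, and the truncation $q\ge0$ belongs to $H^1(Q_{T+1})$. We test the first equation in \eqref{reg} with $\theta q$. The term at $t=0$ has a favorable sign, and we get
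\begin{equation}\label{test.q}
\iint\theta u\,\pa_tq\le\iint|\theta'|uq+\iint\theta u|\na p||\na q|+\|\tfrac1n\na u\|_{L^2}\|\na q\|_{L^2}.
\end{equation}
On $G$ we have $\pa_tq=A_n(u)-f\ge2^{-\beta}u^\beta-g^2$, $q\le g$ and $|\na q|=|\na p|\le g$. Outside $G$ we have $\pa_tq\ge-\lambda^2$, $q\le\lambda$ and $|\na q|\le C\lambda$. None of these bounds involves $K$. The measure of $\{g\le\lambda\}\setminus G$ tends to $0$ as $K\to\infty$, with $n$ and $\lambda$ fixed. In particular, by \eqref{g},
\[
\limsup_{K\to\infty}\|\na q\|_{L^2}^2\le\|\na p\|_{L^2}^2+C\lambda^2|\{g>\lambda\}|\le C .
\]
Letting $K\to\infty$ in \eqref{test.q} and using \eqref{est.R}, we obtain, with $C$ independent of $\lambda$,
\begin{equation}\label{level}
\iint_{\{g\le\lambda\}}\theta u^{\beta+1}\le C+C\iint\theta^{1/2}u\,g\min\{g,\lambda\}.
\end{equation}

If $\delta=1$, let $\lambda\to\infty$. If $\delta<1$, multiply \eqref{level} by $\lambda^{\delta-2}$ and integrate over $\lambda\in(1,\infty)$. In both cases
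\begin{equation}\label{weighted}
\iint\theta u^{\beta+1}g^{\delta-1}\le C+C\iint\theta^{1/2}u\,g^{1+\delta}.
\end{equation}
The left side is finite, because $u$ is bounded and integrable. On the right, the set $\{g=1\}$ contributes at most $C$ by the mass bound. On $\{g>1\}$ we use Young's inequality with exponents $\beta+1$ and $(\beta+1)/\beta$:
\[
C\theta^{1/2}u\,g^{1+\delta}\le\tfrac12\theta u^{\beta+1}g^{\delta-1}+C'g^{1+\delta+2/\beta}=\tfrac12\theta u^{\beta+1}g^{\delta-1}+C'g^\sigma .
\]
By \eqref{g}, the left side of \eqref{weighted} is therefore bounded uniformly in $n$.

Since $\gamma=\beta+1+\beta(\delta-1)/2$, we have $u^\gamma\le u^{\beta+1}g^{\delta-1}$ where $u^\beta\ge g^2$. Elsewhere $u^\gamma\le u+g^\sigma\mathbf 1_{\{g>1\}}$. This proves the $L^\gamma$ bound. Finally $u\na p$ is bounded in $L^r(Q_T)$ with $1/r=1/\gamma+1/\sigma=1-\delta/\sigma<1$.
\end{proof}

\section{Limit $n\to\infty$}\label{sec:limit}

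\subsection{Weak limits and the density equation}
We pass to a subsequence along which, for every $T$, the functions $u_n$ and $p_n$ converge weakly or weakly$^*$ to $u\geq0$ and $p\geq0$ in $L^\infty(0,T;L^\beta)\cap L^\gamma(Q_T)$ and in the spaces of \eqref{est.p}, respectively. The mass bound passes to $u$. Put $f=(-\Delta)^sp$. Since $\Da p_n$ is bounded in $L^2(0,T;H^{-m})$ for $m>d/2$, Lemma \ref{lem:AL} shows that
\begin{equation}\label{strong.p}
p_n\to p,\quad\na p_n\to\na p,\quad\text{and, if $s<1$,}\quad f_n\to f\qquad\text{in }L^2_{loc}([0,\infty)\times\Omega).
\end{equation}
We may assume that $\na p_n\to\na p$ a.e. Because $\gamma>\beta$,
\begin{equation}\label{trunc.err}
|a_n(u_n)-u_n|+|A_n(u_n)-u_n^\beta|\le2u_n^\beta\mathbf 1_{\{u_n>n\}}\to0\qquad\text{in }L^1(Q_T).
\end{equation}
After decreasing $r>1$, the sequences $u_n$, $\Da p_n$ and
\[
J_n:=-a_n(u_n)\na p_n-\tfrac1n\na u_n
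\]
are bounded in $L^r$ on bounded sets.

By Proposition \ref{prop:high} and Egorov's theorem, $a_n(u_n)\na p_n\rightharpoonup u\na p$ in $L^r(Q_T)$, and $u\na p\in L^1(Q_T)$. Also $\frac1n\iint u_n\Delta\phi\to0$. Hence \eqref{weak.u} holds. Taking $\phi=\theta(t)$ on $\T^d$, or $\phi=\theta(t)\chi(x/R)$ with $R\to\infty$ on $\R^d$, we see that $u$ conserves mass. On $\R^d$, this and the mass bound for $u_n$ give
\begin{equation}\label{tight}
\limsup_{n\to\infty}\int_0^T\!\!\int_{|x|>R}u_n\,dxdt\le\int_0^T\!\!\int_{|x|>R}u\,dxdt\longrightarrow0\qquad\text{as }R\to\infty .
\end{equation}

We may also assume that $(u_n,f_n)$ generates a Young measure $\nu$. We denote its variables by $(\xi,\zeta)$, and write $\Cov(\Phi,\Psi)=\ov{\Phi\Psi}-\ov\Phi\,\ov\Psi$. Then
\begin{equation}\label{ym}
\ov\xi=u,\qquad\ov\zeta=f,\qquad\ov{\zeta^2}\in L^1(Q_T),\qquad\Da p=\ov{\xi^\beta}-f,
\end{equation}
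the last identity with initial value $p_{in}$. It remains to prove the following.

\begin{proposition}\label{prop:dirac}
For a.e.\ $(t,x)$ the first marginal of $\nu_{t,x}$ is the Dirac mass at $u(t,x)$.
\end{proposition}

\subsection{Truncated densities}
Fix a smooth, concave, nondecreasing function $S$ with $S(\xi)=\xi$ for $\xi\le1$ and $S(\xi)=2$ for $\xi\ge3$. For integers $k\ge2$ put
\[
S_k(\xi)=kS(\xi/k),\qquad Z_k(\xi)=S_k(\xi)-\xi S_k'(\xi),\qquad\text{so that}\quad0\le Z_k\le2k\,\mathbf 1_{\{\xi\ge k\}} .
\]
Let $w_n=S_k(u_n)$ and $w=\ov{S_k}$, with initial values $w_{in,n}=S_k(u_{in,n})$ and $w_{in}=S_k(u_{in})$.

For $n\ge3k$ we have $a_n(u_n)=u_n$ wherever $S_k'(u_n)\ne0$ or $S_k''(u_n)\neq0$. Suppose that $s=1$, so that $f_n=-\Delta p_n$. Then Lemma \ref{lem:chain} with $\eta=S_k$, the relation $u_nS_k''(u_n)\na u_n=-\na Z_k(u_n)$, and an integration by parts give
\begin{equation}\label{renorm}
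\iint\phi^\sharp(w_n-w_{in,n})=-\iint\big(w_n\na p_n+\tfrac1n\na w_n\big)\cdot\na\phi+\iint\big(Z_k(u_n)f_n+m_n\big)\phi
\end{equation}
for $\phi\in C_c^\infty([0,\infty)\times\Omega)$, where $m_n=-R_n^{S_k}$. Since $0\le-S_k''\le Ck^{1-\beta}E''$ on $(0,\infty)$, estimate \eqref{est.R} implies
\begin{equation}\label{mn}
m_n\ge0,\qquad\|m_n\|_{L^1(Q_T)}\le Ck^{1-\beta},
\end{equation}
with $C$ independent of $k$.

The next identity plays the role of the effective viscous flux identity in \cite{Lions2}.

\begin{lemma}\label{lem:flux}
If $\alpha<1$ or $s=1$, then $\Cov(S_k,\xi^\beta)=\Cov(S_k,\zeta)$ a.e., for every $k$.
\end{lemma}

\begin{proof}
Fix $k$ and $\phi\in C_c^\infty((0,\infty)\times\Omega)$, and let $\pi_n=\Da p_n-\Da p$. By \eqref{trunc.err} and \eqref{ym}, $w_n\pi_n$ converges weakly in $L^1_{loc}$ to $\Cov(S_k,\xi^\beta-\zeta)$. So we must show that $\iint\phi w_n\pi_n\to0$.

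\medskip\noindent\emph{Case 1: $\alpha<1$.}
Let $z_n=u_n^{\beta/2}$. Since $\omega_\eps(h)\le C\eps^\alpha h^{-1-\alpha}$, estimate \eqref{est.time} gives
\[
\int_0^\infty\omega_\eps(h)\,\|z_n-z_n(\cdot-h)\|_{L^2(Q_T)}^2\,dh\le C\eps^\alpha .
\]
Now $w_n=\Phi(z_n)$ with $\Phi$ bounded and uniformly continuous. So for each $\kappa>0$ there is $C_\kappa$ with $|\Phi(z)-\Phi(z')|^{r'}\le\kappa+C_\kappa|z-z'|^2$, where $r'=r/(r-1)$. It follows that $\psi_n:=\omega_\eps*(\phi w_n)$ satisfies
\[
\lim_{\eps\to0}\ \sup_n\|\psi_n-\phi w_n\|_{L^{r'}}=0 .
\]
As $\pi_n$ is locally bounded in $L^r$, it suffices to show that $\iint\psi_n\pi_n\to0$ for fixed $\eps$. The functions $\psi_n$ are smooth in time. The $\psi_n^\sharp$ are bounded uniformly in $n$ and supported in a fixed compact subset of $[0,\infty)\times\Omega$. By \eqref{strong.p},
\[
\iint\psi_n\pi_n=\iint\psi_n^\sharp\,\big(p_n-p-p_{in,n}+p_{in}\big)\to0 .
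\]

\medskip\noindent\emph{Case 2: $\alpha=s=1$.}
Let $\psi_n=\phi\max\{-\eps,\min\{p_n-p,\eps\}\}$. This function is bounded and compactly supported, with $\pa_t\psi_n\in L^r$ and $\na\psi_n\in L^2$. By mollification it is admissible in \eqref{renorm}. By \eqref{strong.p}, $\na\psi_n\to0$ in $L^2$, while $w_n\na p_n+\frac1n\na w_n$ is bounded in $L^2$. Since $\pi_n$ is locally equi-integrable and $p_n\to p$ locally in measure, $\pa_t\psi_n-\phi\pi_n\to0$ in $L^1$. Finally, $Z_k(u_n)f_n+m_n$ is locally bounded in $L^1$. Hence $\limsup_n|\iint\phi w_n\pi_n|\le C(k,\phi)\,\eps$, and $\eps>0$ is arbitrary.
\end{proof}

For $\xi,\xi'\ge0$ we have $|S_k(\xi)-S_k(\xi')|^\beta\le|\xi-\xi'|^\beta\le|\xi^\beta-\xi'^\beta|$. With Jensen's inequality this gives
\begin{equation}\label{cov}
\ov{|S_k-w|^{\beta+1}}\le\int\!\!\int\big(S_k(\xi)-S_k(\xi')\big)\big(\xi^\beta-\xi'^\beta\big)\,d\nu\,d\nu'=2\Cov(S_k,\xi^\beta),
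\end{equation}
where $\nu'$ is a copy of $\nu$ in the variables $(\xi',\zeta')$. Given a cut-off $\theta$ for $[0,T]$, define
\[
X_k=\iint\theta\;\ov{|S_k-w|^{\beta+1}} .
\]
This number is finite, since $|S_k-w|^{\beta+1}\le(2k)^\beta(\xi+u)$. As $k\to\infty$ we have $S_k(\xi)\to\xi$ and $w\to u$ pointwise. By Fatou's lemma, Proposition \ref{prop:dirac} follows if $X_k\to0$ for every $T$.

\begin{proof}[Proof of Proposition \ref{prop:dirac} for $s<1$]
By \eqref{strong.p}, $\zeta=f(t,x)$ holds $\nu_{t,x}$-a.e. If $\alpha<1$, Lemma \ref{lem:flux} and \eqref{cov} give $X_k=0$ for every $k$.

If $\alpha=1$, the sequences $u_n,J_n,p_n,f_n$ satisfy the hypotheses of Theorem \ref{thm:divcurl} on every bounded open subset of $(0,\infty)\times\R^d$. By \eqref{trunc.err}, the pair $(u_n,\pa_tp_n)$ generates the image of $\nu$ under $(\xi,\zeta)\mapsto(\xi,\xi^\beta-\zeta)$. Therefore $\ov{\xi(\xi^\beta-f)}\le u\,(\ov{\xi^\beta}-f)$, that is,
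\[
\ov{(\xi-u)(\xi^\beta-u^\beta)}\le0 .
\]
The integrand is positive for $\xi\ne u$, so $\xi=u$ holds $\nu$-a.e.
\end{proof}

\section{Strong Convergence for $s=1$}\label{sec:s1}

In this section $s=1$, $0<\alpha\le1$, and $C$ is independent of both $k$ and $n$. Fix a cut-off $\theta$ for $[0,T]$. For $y\ge0$ define
\[
L(y)=\Big(y+\frac1k\Big)\log(1+ky)-y,\qquad b(y)=yL'(y)-L(y)=y-\frac1k\log(1+ky).
\]
Then $L(0)=0$, $L'(y)=\log(1+ky)$, and
\begin{equation}\label{Lb}
0\le L'\le C\log k\ \text{ on }[0,2k],\qquad|b(y)-y|\le\sqrt{y/k}.
\end{equation}
The reason for this choice is that
\[
L(y|y')=\Big(y+\frac1k\Big)\log\frac{y+1/k}{y'+1/k}-y+y'
\]
is jointly convex in $(y,y')$. We estimate
\[
\F[v]:=\iint\theta^\sharp\big(L(v)-L(v_{in})\big)+\iint\theta\,\B_L[v]
\]
at $v=w$ from above and from below.

\begin{lemma}\label{lem:up}
$\displaystyle\F[w]\le\iint\theta\;\ov{\big(L'(S_k)Z_k-b(S_k)\big)\zeta}+Ck^{1-\beta}\log k$.
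\end{lemma}

\begin{proof}
Let $\eta=L\circ S_k$, extended by zero to $\xi<0$. Put $\Psi:=\eta-\xi\eta'=L'(S_k)Z_k-b(S_k)$. Since $\Psi'=-\xi\eta''$, for $n\ge3k$ the right side of \eqref{eta} equals $\int_\Omega\Psi(u_n)f_n\,dx$. From
\[
\eta(\xi|\xi')=L\big(S_k(\xi)\,|\,S_k(\xi')\big)+L'(S_k(\xi'))\,S_k(\xi|\xi'),\qquad\eta''\ge L'(S_k)S_k'',
\]
we get $R_n^\eta\ge\B_L[w_n]-L'(w_n)m_n$. Thus \eqref{eta}, \eqref{mn} and \eqref{Lb} give
\[
\F[w_n]\le\iint\theta\,\Psi(u_n)f_n+Ck^{1-\beta}\log k .
\]
The function $\Psi$ is bounded and $|\Psi(\xi)|\le C(k)\,\xi^{1/2}$. So the integral on the right converges to $\iint\theta\,\ov{\Psi\zeta}$; on $\R^d$ its tails are controlled by \eqref{tight} and the $L^2$ bound for $f_n$.

On the left, $L(w_{in,n})\to L(w_{in})$ in $L^1(\Omega)$. The pair $(w_n(t-h,x),w_n(t,x))$ converges weakly$^*$ to $(w(t-h,x),w(t,x))$ as a function of $(t,x,h)$. The integrands $L$ and $L(\cdot|\cdot)$ are nonnegative and convex, and $\theta,\theta^\sharp\ge0$. Hence $\F[w]\le\liminf_n\F[w_n]$.
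\end{proof}

\begin{lemma}\label{lem:low}
$\displaystyle\F[w]\ge\iint\theta\;\ov{\big(L'(w)Z_k-b(w)\big)\zeta}$.
\end{lemma}

\begin{proof}
We have $0\le w\le\min\{u,2k\}$. Also $|\ov{Z_k\zeta}|\le C(k)\,(u\,\ov{\zeta^2})^{1/2}\in L^1(Q_T)$. Let $n\to\infty$ in \eqref{renorm} and use $m_n\ge0$:
\begin{equation}\label{super}
\iint\phi^\sharp(w-w_{in})\ge-\iint w\na p\cdot\na\phi+\iint\ov{Z_k\zeta}\,\phi\qquad\text{for all }\phi\ge0 .
\end{equation}
Let a superscript $\eps$ denote mollification in $x$, and put $F_\eps=(\Div(w\na p)+\ov{Z_k\zeta})^\eps\in L^1(Q_T)$. We use the commutator lemma of DiPerna and Lions (\cite[Lemma II.1]{DL}, \cite[Lemma 2.3]{Lions1}): if $w\in L^2(Q_T)$ and $v\in L^2(0,T;H^1)$, then $(\Div(wv))^\eps-\Div(w^\eps v)\to0$ in $L^1(Q_T)$. With $v=\na p$ it gives
\begin{equation}\label{comm}
F_\eps-\Div(w^\eps\na p)\to\ov{Z_k\zeta}\qquad\text{in }L^1(Q_{T+1}).
\end{equation}

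Let $W=\omega_\tau*w^\eps$. Taking translates of the mollifiers as test functions in \eqref{super}, we get $\Da W\ge\omega_\tau*F_\eps$ pointwise. Multiply by $\theta L'(W)\ge0$ and use \eqref{pointwise}:
\[
\F[W]\ge\iint\theta L'(W)\,\omega_\tau*F_\eps .
\]
By joint convexity and Jensen's inequality, $\B_L[W]\le\omega_\tau*(\B_L[w])^\eps$. The function $\B_L[w]$ is nonnegative and vanishes for $t<0$, $\omega_\tau$ is supported in $t>0$, and $\theta$ is nonincreasing. Therefore
\[
\iint\theta\,\B_L[W]\le\iint\theta\,\B_L[w].
\]
We insert this bound and let $\tau\to0$. Since $L'(W)$ is bounded, we obtain
\[
\iint\theta^\sharp\big(L(w^\eps)-L(w_{in}^\eps)\big)+\iint\theta\,\B_L[w]\ge\iint\theta L'(w^\eps)F_\eps .
\]
Integration by parts gives $\int_\Omega L'(w^\eps)\Div(w^\eps\na p)\,dx=-\int_\Omega b(w^\eps)f\,dx$. The lemma follows from \eqref{comm} as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dirac} for $s=1$]
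Lemmas \ref{lem:up} and \ref{lem:low} imply
\begin{equation}\label{compare}
\iint\theta\;\ov{\big(b(S_k)-b(w)\big)\zeta}\le\iint\theta\;\ov{\big(L'(S_k)-L'(w)\big)Z_k\,\zeta}+Ck^{1-\beta}\log k .
\end{equation}
By \eqref{Lb}, \eqref{ym} and the Cauchy--Schwarz inequality, the left side differs from $\iint\theta\Cov(S_k,\zeta)$ by at most $Ck^{-1/2}$. By Lemma \ref{lem:flux} and \eqref{cov}, it is therefore at least $\frac12X_k-Ck^{-1/2}$.

On the right side only values $\xi\ge k$ contribute, and for these $S_k(\xi)\ge k$. As $L'$ is concave and increasing, its difference quotient between $w$ and $S_k(\xi)$ is at most the one between $0$ and $k$. Hence
\[
|L'(S_k)-L'(w)|\,Z_k\le\frac{L'(k)}k\,|S_k-w|\,Z_k\le C\log k\;|S_k-w|\,\mathbf 1_{\{\xi\ge k\}} .
\]
The set $\{\xi\ge k\}$ has measure at most $C/k$ with respect to $\theta\,d\nu\,dxdt$. We apply H\"older's inequality with exponents $\beta+1$, $2$ and $1/\kappa$, where $\kappa=\frac12-\frac1{\beta+1}>0$. Then \eqref{compare} yields
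\[
X_k\le Ck^{-\kappa}\log k\;X_k^{1/(\beta+1)}+Ck^{1-\beta}\log k+Ck^{-1/2}.
\]
Since $X_k$ is finite, it follows that $X_k\to0$.
\end{proof}

\section{End of the Proof of Theorem \ref{thm:main}}\label{sec:end}

The regularity of $(u,p)$, equation \eqref{weak.u} and conservation of mass were obtained in Section \ref{sec:limit}. Proposition \ref{prop:dirac} gives $\ov{\xi^\beta}=u^\beta$, so the last identity in \eqref{ym} is \eqref{weak.p}. To prove \eqref{energy}, integrate the same inequality for $(u_n,p_n)$ against a nonnegative function in $C_c((0,\infty))$ and use weak lower semicontinuity.

It remains to prove the statement on continuity in time. Fix an integer $m>d/2+1$. By the equations, $\Da u$ and $\Da p$ lie in $L^1(0,T;H^{-m})$. If $\beta\ge2$ they lie in $L^\infty(0,T;H^{-m})$, because then $u\in L^\infty(0,T;L^2)$. So if $\alpha=1$ or $\beta\ge2$, the pair $(u,p)=(u_{in},p_{in})+I^\alpha(\Da u,\Da p)$ is continuous on $[0,T]$ with values in $H^{-m}$, and equals $(u_{in},p_{in})$ at $t=0$. Being bounded in $L^\beta\times H^1$, it is weakly continuous in that space, and $H[u(t),p(t)]\le H[u_{in},p_{in}]$ for every $t$.

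Each of the two terms of $H$ is weakly lower semicontinuous, so each converges to its initial value as $t\to0^+$. By uniform convexity, $u(t)\to u_{in}$ in $L^\beta$ and $\na p(t)\to\na p_{in}$ in $L^2$. Together with the convergence in $H^{-m}$, this gives $p(t)\to p_{in}$ in $H^1$. \qed

\end{document}
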